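\documentclass[aps,prd,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Guaranteed Angular Averaged Sensitivity of Gravitational Wave
Detector Networks under Correlated Background Noises}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A gravitational wave background is a noise shared by all detectors of a
network, and it can reduce their effective number. We determine how large an
effective number can be guaranteed at all frequencies with $M$ triangular
detectors tangential to a sphere. For an isotropic background of unknown
strength, the answer is exactly $5/2$ for every $M\ge3$. It is reached by three
mutually orthogonal triangles, and also by three LISA-like units spaced by
$120^\circ$. For a given ratio $K$ of background to instrumental noise, we
obtain the exact optimum for $M=2,3,6$ and all $M\ge9$, and locate it within
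2\% for the four remaining values. We also derive sharp lower bounds for
arbitrary noise correlations, including those from anisotropic and polarized
backgrounds. For any Galactic foreground and any instrumental noise levels,
the LISA-Taiji network keeps at least 77\% of the angular averaged squared
signal-to-noise ratio that it would have with independent noises.
\end{abstract}

\maketitle

\section{Introduction}

Triangular interferometers are expected to open new frequency bands for
gravitational wave astronomy. A triangular design has been studied for the
Einstein Telescope (ET) \cite{ET}, and is adopted by LISA \cite{LISA}, Taiji
\cite{Taiji} and TianQin \cite{TianQin}. In the lower part of their bands, the
wavelength is comparable to the distance between detectors or longer. A
stochastic background then acts as a correlated noise \cite{Flanagan,Allen},
and the squared signal-to-noise ratios of the detectors no longer simply add.

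Seto \cite{Seto21} measured this effect by the effective number of detectors,
or statistical gain, for the angular averaged sensitivity. For two identical
L-shaped interferometers with overlap reduction function (ORF) $\gamma$, he
showed that an isotropic background cannot push the gain below
\begin{equation}
g(\gamma)\equiv1+\sqrt{1-\gamma^2}. \label{g}
\end{equation}
He then treated two triangles tangential to a sphere, and found from contour
plots that separations near $90^\circ$ are preferable. His block
diagonalization is limited to two triangles and to isotropic backgrounds. He
left open whether treating the Galactic confusion noise as isotropic gives too
large or too small a gain.

Later studies examined how correlated noise affects parameter estimation with
ground-based detectors \cite{Cireddu,Wong}. The closest recent work is by Du,
Xu and Luo \cite{Du}, who built the anisotropic foreground covariance of the
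LISA-Taiji-TianQin network from a simulated catalogue. They computed the
network sensitivity numerically, and found that the correlation changes the
signal-to-noise ratios of individual sources by up to about 30\%. These numbers
refer to a particular population and particular orbits.

In this paper, we remove both restrictions of Ref.~\cite{Seto21} analytically.
We show that the bound (\ref{g}) needs neither isotropy nor identical noise
levels, and extend it to any number of detectors. We then solve the design
problem of maximizing the smallest gain over all frequencies and background
strengths, for every number of triangles. The main step is a pair of
inequalities for the ORFs, which reduces the problem to its low frequency
limit.

Several ingredients of that limit are known. Networks with isotropic low
frequency response were introduced by Boyle \cite{Boyle} for independent
noises. They are closely related to the icosahedral readout of spherical
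antennas \cite{TIGA} and to spherical designs \cite{DGS,Reznick}. In signal
processing such arrangements are called tight fusion frames, and they minimize
the error of linear estimation \cite{Kutyniok}. Our use of the square root of a
Gram matrix is borrowed from quantum state discrimination \cite{HW}.

Section II derives bounds for general networks. Section III finds the optimal
arrangements of triangles on a sphere. Section IV applies the results to future
detectors, and Sec.~V summarizes them and states their limitations.

\section{Angular averaged sensitivity}

\subsection{Signal and Noise Matrices}

We consider $M$ triangular units. As in Ref.~\cite{Seto21}, the arms are short
compared with the wavelength, and each unit is represented by two effective
L-shaped interferometers $A$ and $E$ \cite{Prince}. The distances between units
are unrestricted. Statements about all frequencies refer to this model.

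Let $h$ be the $2M$-component vector of responses to a plane wave. We normalize
the channels so that the average over direction and polarization angles,
\begin{equation}
\Gamma(f)=\langle hh^\dagger\rangle ,
\end{equation}
is the matrix of ORFs. It is positive semidefinite, and its $2\times2$ diagonal
blocks $\Gamma_{mm}$ are unit matrices. Its eigenvalues $\lambda_a$ therefore
sum to $2M$.

Let $N(f)$ be the positive definite covariance matrix of the total Gaussian
noise. Up to a factor set by the source, the angular averaged squared
signal-to-noise ratio per unit frequency is \cite{Cutler,Seto21}
\begin{equation}
\sigma=\langle h^\dagger N^{-1}h\rangle=\Tr(\Gamma N^{-1}).
\end{equation}
The mean noise level of a channel is $\bar N=\Tr N/(2M)$. A single unit with
two independent channels at this level has $\sigma=2/\bar N$. We thus define
the gain, or effective number of units, by
\begin{equation}
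G=\bar N\sigma/2. \label{gain}
\end{equation}
For independent and equal noises, $G=M$.

\subsection{Isotropic Backgrounds}

Suppose that the instrumental noises are independent with a common spectrum
$N_D$, and that an isotropic unpolarized background adds the spectrum $KN_D$ to
each channel. Then $N=N_D(I+K\Gamma)$ and
\begin{equation}
G(f,K)=\frac12\sum_a\phi(\lambda_a),\qquad
\phi(\lambda)=\frac{(1+K)\lambda}{1+K\lambda}. \label{spec}
\end{equation}
For $M=2$ this is the function $G_\Delta$ of Ref.~\cite{Seto21}. The function
$\phi$ is increasing, and it is strictly concave for $K>0$.

We will use two consequences of Eq.~(\ref{spec}). Put $p=K/(1+K)$ and
$\mu_a=\lambda_a-1$. Since
$\phi=1+(1-p)\mu-p(1-p)\mu^2/(1+p\mu)$ and $\sum_a\mu_a=0$, the statistical
loss is
\begin{equation}
M-G(f,K)=\frac{p(1-p)}2\sum_a\frac{\mu_a^2}{1+p\mu_a}. \label{loss}
\end{equation}
Also, the Cauchy-Schwarz inequality gives
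$(\sum\lambda_a)^2\le\sum\lambda_a(1+K\lambda_a)^{-1}\,
\sum\lambda_a(1+K\lambda_a)$, or
\begin{equation}
G(f,K)\ge\frac{M(1+K)}{1+K\Tr\Gamma^2/(2M)}. \label{cs}
\end{equation}

\subsection{Arbitrary Backgrounds}

Now let $N$ be any positive definite matrix. This covers anisotropic and
polarized backgrounds, as well as unequal or correlated instrumental noises.
Put $W=\Gamma^{1/2}$. Applying the Cauchy-Schwarz inequality to
$\Tr W=\Tr(WN^{-1/2}N^{1/2})$, we have $(\Tr W)^2\le\sigma\Tr N$. Hence
\begin{equation}
G\ge G_*(f)\equiv\frac{(\Tr\Gamma^{1/2})^2}{4M}. \label{star}
\end{equation}
Equality holds for $N\propto W$, taken as a limit if $W$ is singular. Thus
$G_*$ is the exact worst case over all noise matrices.

This worst case is determined by the isotropic gain. Indeed, the integral
$\int_0^\infty\lambda(1+K\lambda)^{-1}K^{-1/2}dK=\pi\sqrt\lambda$ gives
\begin{equation}
G_*(f)=\frac1M\left[\int_0^\infty
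\frac{G(f,K)\,dK}{\pi\sqrt K(1+K)}\right]^2. \label{mix}
\end{equation}
The weight is positive. A comparison between two geometries or two frequencies
that holds for every $K$ therefore holds for $G_*$ as well.

When the units have different noises, it is more informative to compare
$\sigma$ with their actual individual values $\sigma_m=\Tr[(N_{mm})^{-1}]$. The
sum $\sum_m\sigma_m$ is the result obtained by ignoring correlations between
units. Let $J_m$ be the $2M\times2$ matrix selecting the channels of unit $m$.
The matrix $N^{1/2}J_m(N_{mm})^{-1}J_m^\dagger N^{1/2}$ is an orthogonal
projector, so
\begin{equation}
N^{-1}\ge J_m(N_{mm})^{-1}J_m^\dagger . \label{proj}
\end{equation}
The same holds for any subset of channels, which shows that adding a unit never
lowers $\sigma$. We insert Eq.~(\ref{proj}) into the $m$th term of
$\sigma=\sum_m\Tr(J_m^\dagger WN^{-1}WJ_m)$ and obtain
\begin{equation}
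\sigma\ge\sum_m\Tr[(W_{mm})^2(N_{mm})^{-1}]\ge\sum_m\kappa_m\sigma_m .
\label{site}
\end{equation}
Here $\kappa_m$ is the smaller eigenvalue of $(W_{mm})^2$. It depends only on
the isotropic ORFs.

For $M=2$, a singular value decomposition makes $\Gamma_{12}$ diagonal, with
entries $\gamma_1\ge\gamma_2\ge0$ (cf.~Ref.~\cite{Seto20b}). Then $\Gamma$
splits into two blocks with eigenvalues $1\pm\gamma_a$. The diagonal entries of
$W$ are
$w_a=(\sqrt{1+\gamma_a}+\sqrt{1-\gamma_a})/2=\sqrt{g(\gamma_a)/2}$.
Equations (\ref{star}) and (\ref{site}) become
\begin{align}
G_*&=\tfrac14\left[\sqrt{g(\gamma_1)}+\sqrt{g(\gamma_2)}\right]^2,
\label{star2}\\
\sigma&\ge g(\gamma_1)\,\frac{\sigma_1+\sigma_2}2 . \label{site2}
\end{align}
The constant in Eq.~(\ref{site2}) cannot be improved. To see this, take $N=W$
in the first block and let the noise in the second block diverge. Then
$\sigma\to2w_1$ and $\sigma_1+\sigma_2\to2/w_1$. With a single block, the same
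proof shows that Seto's bound (\ref{g}) for two L-shaped interferometers holds
for every noise matrix.

\section{Multiple triangular detectors on a sphere}

We now place the units tangentially on a sphere of radius $R$, at positions
$R\bm n_m$. Our aim is to find the best gain that can be guaranteed at all
frequencies,
\begin{equation}
{\cal G}_M(K)=\sup_{\bm n_1,\dots,\bm n_M}\ \inf_{f>0}\ G(f,K).
\label{problem}
\end{equation}
The argument $f=0$ will denote the limit $f\to0$ at fixed $K$.

\subsection{A Pair of Triangular Units}

Consider two units separated by the angle $\beta$, and put
\begin{equation}
u=\cos^2\frac\beta2,\qquad v=\sin^2\frac\beta2,\qquad
\eta=\frac{2\pi fR}c,\qquad y=2\eta\sqrt v .
\end{equation}
If the arms of both $A$ channels are parallel and perpendicular to the
connecting geodesic, the ORFs between $A$ and $E$ channels vanish. The other
two are $\gamma_A=\Theta_1-\Theta_2$ and $\gamma_E=\Theta_1+\Theta_2$
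\cite{Seto20a,Seto21}. Written with $u$ and $v$, the known expressions for
$\bm\Theta=(\Theta_1,\Theta_2)$ are
\begin{gather}
\bm\Theta=j_0(y)\bm e_0+j_2(y)\bm e_2+j_4(y)\bm e_4, \label{theta}\\
\bm e_0=(u^2,-v^2),\qquad
\bm e_2=\tfrac57(u^2,\,3uv+2v^2),\qquad
\bm e_4=\tfrac1{112}(3u^2,\,-35u^2-40uv-8v^2),\nonumber
\end{gather}
where $j_l$ are the spherical Bessel functions. At $f=0$ we have
$\gamma_A=(1+\cos^2\beta)/2$ and $\gamma_E=\cos\beta$.

\subsection{Frequency Dependence of the ORFs}

An individual ORF can grow with frequency. For example, $\gamma_E$ starts from
zero at $\beta=90^\circ$. Nevertheless, we will show that, for all $\beta$ and
$f$,
\begin{align}
\max(|\gamma_A|,|\gamma_E|)&\le(1+\cos^2\beta)/2, \label{l1}\\
\gamma_A^2+\gamma_E^2&\le q(\cos\beta),\qquad
q(x)\equiv(1+6x^2+x^4)/4 . \label{l2}
\end{align}
Both are equalities at $f=0$. In terms of $\bm\Theta$, they read
$\|\bm\Theta\|_1\equiv|\Theta_1|+|\Theta_2|\le u^2+v^2$ and
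$|\bm\Theta|^2\le\rho^2\equiv u^4+v^4$.

We need the following standard values \cite{AS}. For $y\ge\pi$, the largest
value of $|j_0|$ occurs at $y\simeq4.49$. The global maxima of $|j_2|$ and
$|j_4|$ occur at $y\simeq3.34$ and $5.65$. They give
\begin{equation}
|j_0|<0.218\quad(y\ge\pi),\qquad |j_2|<0.307,\qquad |j_4|<0.202. \label{ext}
\end{equation}
On $0\le y\le\pi$, all $j_l$ are nonnegative. The recurrence
$(2l+1)j_l'=lj_{l-1}-(l+1)j_{l+1}$ then yields
\begin{equation}
j_0+\frac52j_2+\frac{27}8j_4=1-\frac{15}8\int_0^yj_5(t)\,dt\le1
\qquad(0\le y\le\pi). \label{simplex}
\end{equation}

We start with Eq.~(\ref{l1}). The norms $\|\bm e_l\|_1$ are quadratic forms in
$(u,v)$. Their largest eigenvalues are $1$, $5(3+\sqrt{10})/14<2.21$ and $3/7$,
respectively. Thus
\begin{equation}
\frac{\|\bm\Theta\|_1}{u^2+v^2}\le|j_0|+2.21|j_2|+\frac37|j_4| .
\end{equation}
The right side is at most 1 for $y\le\pi$ by Eq.~(\ref{simplex}), and is below
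0.99 for $y\ge\pi$ by Eq.~(\ref{ext}). This proves Eq.~(\ref{l1}).

For Eq.~(\ref{l2}), we use
\begin{equation}
|\bm e_0|=\rho,\qquad \bm e_0\cdot\bm e_2\le\tfrac57\rho^2,\qquad
|\bm e_2|^2\le7.6\rho^2,\qquad |\bm e_4|\le0.61\rho . \label{norms}
\end{equation}
The third relation follows from $3uv+2v^2\le2u^2+\frac{25}8v^2$, which gives
$|\bm e_2|^2\le\frac{25}{49}(1+4+\frac{625}{64})\rho^2$. The fourth follows
from $|\bm e_4|\le\frac37(u^2+v^2)\le\frac37\sqrt2\rho$. We treat three ranges
of $y$.

(i) For $0\le y\le\pi$, Eq.~(\ref{norms}) gives
\begin{equation}
|\bm\Theta|/\rho\le
\left(j_0^2+\tfrac{10}7j_0j_2+7.6j_2^2\right)^{1/2}+0.61j_4 .
\end{equation}
The right side is a convex function of $(j_0,j_2,j_4)$. This point lies in the
polytope defined by $j_l\ge0$, $j_2\le1/3$ and inequality (\ref{simplex}). The
nonzero vertices are
\[
(1,0,0),\quad(\tfrac16,\tfrac13,0),\quad(0,\tfrac13,0),\quad
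(0,\tfrac13,\tfrac4{81}),\quad(0,0,\tfrac8{27}).
\]
There the function is at most $1$, $0.98$, $0.92$, $0.95$ and $0.19$. Hence
$|\bm\Theta|\le\rho$.

(ii) For $\pi\le y\le5$, we have $j_0\le0$ and $j_2,j_4\ge0$. Equation
(\ref{ext}) then gives $|\Theta_1|\le0.23u^2$, so it is enough to prove
$\Theta_2^2\le0.9u^4+v^4$. If $\Theta_2<0$, then
$|\Theta_2|\le\frac5{16}j_4<0.07$, and the claim follows from $\rho^2\ge1/8$.
If $\Theta_2\ge0$, then
\begin{equation}
\Theta_2\le\tfrac{15}7j_2\,uv+\left(\tfrac{10}7j_2-j_0\right)v^2
\le0.66uv+0.63v^2\le0.44u^2+0.88v^2 .
\end{equation}
In the second step we combined Eq.~(\ref{ext}) with $-j_0\le-j_0(4)<0.19$ for
$y\le4$, and with $j_2\le j_2(4)<0.277$ for $y\ge4$. In the third we used
$0.66uv\le0.44u^2+0.2475v^2$. The claim now follows from the Cauchy-Schwarz
inequality, since $0.44^2/0.9+0.88^2<1$.

(iii) For $y\ge5$, we have $|j_0|\le0.2$. The explicit form of $j_2$ gives
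$|j_2|\le(y^4+3y^2+9)^{1/2}/y^3<0.214$. Therefore
$|\bm\Theta|/\rho\le0.2+2.76\times0.214+0.61\times0.202<1$. This completes the
proof of Eq.~(\ref{l2}).

\subsection{Bounds for $M$ Units}

For $M>2$, the channels generally cannot be aligned with all geodesics at once.
However, Eq.~(\ref{cs}) involves only
$\Tr\Gamma^2=\sum_{m,n}\Tr(\Gamma_{mn}\Gamma_{mn}^\dagger)$. Each term is
invariant under rotations of the channels, so each pair can be aligned
separately. With the Legendre expansion
$q=\frac45+\frac87P_2+\frac2{35}P_4$, Eq.~(\ref{l2}) gives
\begin{gather}
\Tr\Gamma(f)^2\le\Tr\Gamma(0)^2=\sum_{m,n}q(\bm n_m\cdot\bm n_n)
=\frac{4M^2}5(1+\epsilon), \label{tr}\\
\epsilon\equiv\frac1{M^2}\sum_{m,n}\left[\frac{10}7P_2(\bm n_m\cdot\bm n_n)
+\frac1{14}P_4(\bm n_m\cdot\bm n_n)\right]. \label{eps}
\end{gather}
By the addition theorem, $\epsilon\ge0$. It vanishes exactly when the sites
have no multipole moments of orders 2 and 4, that is, when the points
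$\pm\bm n_m$ form a spherical 5-design \cite{DGS}.

An upper bound comes from the low frequency limit. There $\Gamma$ is the Gram
matrix of the normalized detector tensors \cite{Flanagan}, which lie in the
five-dimensional space of symmetric traceless tensors. The two tensors of unit
$m$ are an orthonormal basis of a plane in this space. Let $\Pi_m$ be the
projector onto that plane. Then $\Gamma(0)$ has the same nonzero eigenvalues as
the $5\times5$ matrix
\begin{equation}
S=\sum_m\Pi_m,\qquad \Tr S=2M .
\end{equation}
By concavity, $G(0,K)\le\frac52\phi(2M/5)$. For $K>0$, equality requires
$S\propto I$, or $\epsilon=0$. Combining this with Eqs.~(\ref{cs}) and
(\ref{tr}), we find for every arrangement
\begin{equation}
\frac{5M(1+K)}{5+2MK(1+\epsilon)}\le\inf_fG(f,K)\le
\frac{5M(1+K)}{5+2MK}\equiv\bar G_M(K). \label{main}
\end{equation}

The ceiling persists at small nonzero frequencies. As functions of the angles,
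the normalized responses differ from their $f=0$ values by phases of at most
$\eta$. Each thus lies within a root mean square distance $\eta$ of a fixed
five-dimensional space. It follows that the eigenvalues of $\Gamma$ after the
largest five sum to at most $2M\eta^2$. Since $\phi(\lambda)\le(1+K)\lambda$,
\begin{equation}
G(f,K)\le\bar G_M(K)+(1+K)M\eta^2 . \label{finite}
\end{equation}

\subsection{Optimal Geometries}

\emph{Two units.} Equation (\ref{loss}) becomes
\begin{equation}
2-G=p(1-p)\sum_{X=A,E}\frac{\gamma_X^2}{1-p^2\gamma_X^2}.
\end{equation}
Each term is an increasing convex function of $\gamma_X^2$. By
Eqs.~(\ref{l1}) and (\ref{l2}), neither the maximum nor the sum of
$\gamma_A^2$ and $\gamma_E^2$ exceeds its value at $f=0$. This weak
majorization and Eq.~(\ref{mix}) give, for every $\beta$,
\begin{equation}
G(f,K)\ge G(0,K),\qquad G_*(f)\ge G_*(0)\qquad(M=2). \label{pair}
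\end{equation}
At $f=0$, both $|\gamma_A|$ and $|\gamma_E|$ are smallest at $\beta=90^\circ$,
where they equal $1/2$ and $0$. Therefore
\begin{equation}
{\cal G}_2(K)=2-\frac K{(2+K)(2+3K)}. \label{g2}
\end{equation}

\emph{Three units.} We first bound $G(0,K)$ for an arbitrary arrangement. Three
planes in five dimensions are linearly dependent. Hence they contain tensors
$d_1,d_2,d_3$, one from each and not all zero, with $d_1+d_2+d_3=0$. There is
then a two-dimensional subspace containing a nonzero vector of each plane. If
no $d_m$ vanishes, take one containing all three. If, say, $d_3=0$, take one
containing $d_1=-d_2$ and a nonzero vector of the third plane.

The projector $\Pi$ onto this subspace satisfies $\Tr(\Pi\,\Pi_m)\ge1$ for each
$m$. The sum $s$ of the two largest eigenvalues of $S$ therefore obeys
$s\ge\Tr(\Pi S)\ge3$. By concavity,
\begin{equation}
2G(0,K)\le2\phi(s/2)+3\phi(2-s/3)\le2\phi(3/2)+3, \label{up3}
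\end{equation}
since the middle expression is nonincreasing for $s\ge12/5$. For $K>0$,
equality requires the eigenvalues $(\frac32,\frac32,1,1,1)$. Then
$\Tr S^2=15/2$, and Eq.~(\ref{tr}) forces the $\bm n_m$ to be mutually
orthogonal.

Conversely, place the units on the three coordinate axes. The two geodesics at
each site are now perpendicular, so all pairs can be aligned at once. The
matrix $\Gamma$ splits into an $A$ block and an $E$ block. With cyclically
symmetric sign conventions, all off-diagonal entries of block $X$ have a common
value $t_X=\pm\gamma_X$. Its eigenvalues are $1+2t_X$, $1-t_X$ and $1-t_X$.
Equation (\ref{l2}) gives $t_A^2+t_E^2\le1/4$, and so
\begin{equation}
3-G=\sum_{X=A,E}\frac{3p(1-p)t_X^2}{1+pt_X-2p^2t_X^2}
\le\frac{3p(1-p)/4}{1-p/2-p^2/2}=\frac{3K}{4+6K}
\end{equation}
at every frequency. This matches Eq.~(\ref{up3}), and we conclude
\begin{equation}
{\cal G}_3(K)=3-\frac{3K}{4+6K}. \label{g3}
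\end{equation}

\emph{Six units, and nine or more.} The two sides of Eq.~(\ref{main}) agree
when $\epsilon=0$. To realize this, we use the familiar construction of designs
from regular polygons (cf.~Refs.~\cite{Reznick,Boyle}). Five or more equally
spaced sites on a circle of latitude have only axisymmetric moments of orders 2
and 4. The same is true of a single site at the pole, and of four equatorial
sites spaced by $45^\circ$. For a union of such rings, $\epsilon=0$ if
$z=\cos^2(\text{polar angle})$ has mean $1/3$ and mean square $1/5$.

Two rings with $k_1$ and $k_2$ sites meet these conditions at
\begin{equation}
z_1=\frac13-\sqrt{\frac{4k_2}{45k_1}},\qquad
z_2=\frac13+\sqrt{\frac{4k_1}{45k_2}} .
\end{equation}
The choice $(k_1,k_2)=(5,1)$ gives $(z_1,z_2)=(1/5,1)$, the six axes of an
icosahedron. The choice $(4,5)$ gives $(0,3/5)$. For $M\ge10$, we take
$k_1=\lceil M/2\rceil$ and $k_2=\lfloor M/2\rfloor$, for which $0<z_1<z_2<1$.
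Hence
\begin{equation}
{\cal G}_M(K)=\frac{5M(1+K)}{5+2MK}\qquad(M=6\text{ or }M\ge9). \label{gm}
\end{equation}

\emph{The remaining cases.} For any arrangement, Eq.~(\ref{main}) implies
$\bar G_M/(1+\epsilon)\le{\cal G}_M\le\bar G_M$. Equation (\ref{eps}) gives the
following values.
\begin{center}
\begin{tabular}{cll}
\hline
$M$ & Sites & $\epsilon$\\
\hline
4 & regular tetrahedron & $1/54$\\
5 & one ring at $z=1/3$ & $7/648$\\
7 & three face axes and four diagonals of a cube\quad & $1/10584$\\
8 & the pole and a ring of seven at $z=1/4$ & $<0.0016$\\
\hline
\end{tabular}
\end{center}
These arrangements are within 1.9\%, 1.1\%, 0.01\% and 0.16\% of the optimum,
respectively, for every $K$.

\subsection{Minimum Values}

In a new frequency band, $K$ is unknown. Following Ref.~\cite{Seto21}, we
therefore minimize over $K$ too. The function (\ref{g2}) has its minimum
$(6+\sqrt3)/4$ at $K=2/\sqrt3$. For $M\ge3$, no arrangement can guarantee more
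than $\lim_{K\to\infty}\bar G_M=5/2$. Three orthogonal units do guarantee this
value by Eq.~(\ref{g3}), and further units cannot lower the gain. Thus
\begin{equation}
\max_{\bm n_1,\dots,\bm n_M}\ \inf_{f,K}\ G(f,K)=
\begin{cases}(6+\sqrt3)/4,&M=2,\\ 5/2,&M\ge3.\end{cases} \label{minimax}
\end{equation}
The first value is the one found at $f=0$ in Ref.~\cite{Seto21}.

Exact orthogonality is not needed to reach $5/2$. For three units, we now show
that
\begin{equation}
|\bm n_m\cdot\bm n_n|\le\tfrac18\ \ (m\ne n)
\quad\Longrightarrow\quad G(f,K)\ge\tfrac52\ \ \text{for all }f,K.
\label{tol}
\end{equation}
Equation (\ref{l2}) gives $\sum_a\mu_a^2\le6q(1/8)<1.65$. By Eq.~(\ref{loss}),
we must prove $L\equiv p(1-p)\sum_a\mu_a^2/(1+p\mu_a)\le1$. Let $-r$ be the
smallest of the six $\mu_a$, so that $0\le r\le1$. If $r\le0.915$, we use
\begin{equation}
\frac{1-pr}{p(1-p)}=\frac1p+\frac{1-r}{1-p}\ge(1+\sqrt{1-r})^2>1.66
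\end{equation}
and obtain $L<1.65/1.66$.

If $r>0.915$, let $b^2$ be the sum of squares of the other negative $\mu_a$.
When $b>0$, at most four $\mu_a$ are positive, and their sum is at least $r+b$.
Then $r^2+b^2+(r+b)^2/4<1.65$, which forces $b<0.54$ and $b^3/(1-b)<0.35$. The
smallest $\mu_a$ contributes at most $pr^2$ to $L$. The other five contribute
at most $p(1-p)[1.65-r^2+b^3/(1-b)]$. Hence
\begin{equation}
L\le pr^2+p(1-p)(2-r^2)\le p(2-p)\le1,
\end{equation}
which proves Eq.~(\ref{tol}).

Finally, we allow arbitrary noise matrices. In each of Eqs.~(\ref{g2}),
(\ref{g3}) and (\ref{gm}), a single arrangement satisfies
$G(f,K)\ge{\cal G}_M(K)$ for all $f$ and $K$, while every arrangement satisfies
$G(0,K)\le{\cal G}_M(K)$. By Eq.~(\ref{mix}), the same arrangement maximizes
$\inf_fG_*$. Evaluating Eq.~(\ref{star}) at $f=0$, we find
\begin{equation}
\max_{\bm n_1,\dots,\bm n_M}\ \inf_{f,N}\ G=
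\begin{cases}
(1+2\sqrt2+\sqrt3)^2/16\simeq1.932,&M=2,\\
(5+2\sqrt6)/4\simeq2.475,&M=3,\\
5/2,&M=6\text{ or }M\ge9.
\end{cases} \label{anynoise}
\end{equation}
Compared with Eq.~(\ref{minimax}), dropping every assumption on the noise
correlation costs at most about 1\% in these cases.

\section{Application to future projects}

The numbers in this section are direct evaluations of the closed expressions
above.

\subsection{Ground-Based Detectors}

For the Earth, $\eta=f/(7.58\,{\rm Hz})$. Consider ET-like triangles and a
background as strong as the instrumental noise, $K=1$. The best guaranteed
gains for two, three and six units are $1.93$, $2.70$ and $3.53$, and no number
of units can guarantee 5. At 1\,Hz, the correction in Eq.~(\ref{finite}) is
only $0.035M$ for this $K$.

If $K$ is unknown, three sites with mutual separations between $83^\circ$ and
$97^\circ$ already give the best possible guarantee of $5/2$. Further sites
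help for weaker backgrounds and at higher frequencies, but they do not raise
the worst case.

\subsection{LISA-Like Networks}

Heliocentric units that share the envelope of the LISA detector plane are
tangential to a virtual sphere of radius $2/\sqrt3$\,a.u. \cite{Seto20a}. They
lie on its ring $z=1/4$, and $\eta=f/(0.276\,{\rm mHz})$. An orbital phase
difference $\theta$ corresponds to
\begin{equation}
\cos\beta=(1+3\cos\theta)/4 .
\end{equation}
For two units, $\cos\theta=-1/3$ gives $\beta=90^\circ$. Seto identified this
choice as the low frequency optimum. By Sec.~III\,D, it solves the problem
(\ref{problem}) for every $K$.

Three units on this ring cannot be mutually orthogonal. With spacings of
$120^\circ$, however, each pair has $\cos\beta=-1/8$, and Eq.~(\ref{tol})
applies. The orbital constraint therefore costs nothing in
Eq.~(\ref{minimax}), for any $M$.

For $M\ge5$ equally spaced units,
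$\epsilon=\frac{10}7P_2(\frac12)^2+\frac1{14}P_4(\frac12)^2\simeq0.028$. Such a
network is within 3\% of the unconstrained optimum for every $K$.

\subsection{Galactic Confusion Noise}

The LISA-Taiji network has $\theta=40^\circ$, so $\gamma_A=0.840$ and
$\gamma_E=0.825$ at $f=0$. Equations (\ref{site2}) and (\ref{l1}) give
\begin{equation}
\sigma\ge0.771\,(\sigma_{\rm LISA}+\sigma_{\rm Taiji}) \label{lt}
\end{equation}
at every frequency and orbital phase. This holds for any sky distribution,
polarization and strength of the foreground, and for any instrumental noise
curves. The correlation can thus lower the root mean square signal-to-noise
ratio by at most 12.2\%. This is a statement about the angular average, so it
does not conflict with the larger changes for individual sources in
Ref.~\cite{Du}. The general bound (\ref{site}) also applies when TianQin is
included, since it does not require a common tangent sphere.

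In the normalization (\ref{gain}), Eqs.~(\ref{star2}) and (\ref{pair}) give
$G\ge1.554$ for LISA-Taiji. An isotropic background with $K=1.8$ reaches this
value at $f=0$, to the digits shown. Anisotropy therefore has practically no
effect on the worst case.

We can now address the question left open in Ref.~\cite{Seto21}. Treating the
Galactic noise as isotropic, Seto estimated a gain of about 1.65 near 0.4\,mHz.
At that frequency $y=0.858$, and Eq.~(\ref{theta}) gives $\gamma_A=0.760$ and
$\gamma_E=0.763$. For the true anisotropic foreground, we then have
\begin{equation}
G\ge1.648,\qquad
\frac{2\sigma}{\sigma_{\rm LISA}+\sigma_{\rm Taiji}}\ge1.646 .
\end{equation}
Both bounds survive the annual average $\langle\cdots\rangle_t$. The second is
linear in $\sigma$ and $\sigma_m$. For the first,
$\sigma\ge2G_*/\bar N$ and convexity give
$\langle\sigma\rangle_t\ge2G_*/\langle\bar N\rangle_t$. To the quoted
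precision, the isotropic estimate at this frequency is thus a lower limit,
whatever the shape of the Galaxy.

There is no corresponding upper limit for general backgrounds. A background
from a single direction has a covariance of rank at most two, and so leaves two
combinations of the four channels unaffected. Since $\Gamma$ is nonsingular,
$\sigma$ stays bounded away from zero as this background grows, and $G$
diverges.

\section{Summary and discussion}

We have extended the analysis of statistical losses from two detectors in an
isotropic background to any number of triangular detectors with any noise
correlation. The worst case over all noises is fixed by the square root of the
ORF matrix, as in Eqs.~(\ref{star}) and (\ref{site}). For LISA-Taiji this gives
the bound (\ref{lt}), which needs no model of the Galaxy.

For triangles on a sphere, the inequalities (\ref{l1}) and (\ref{l2}) turn low
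frequency results into guarantees at all frequencies. With an isotropic
background of unknown strength, the best guaranteed gain is $5/2$ for every
$M\ge3$, both on the Earth and in LISA-like orbits. For a given strength, the
optimum is given by Eqs.~(\ref{g2}), (\ref{g3}) and (\ref{gm}). The same
geometries are optimal against arbitrary noises, with the values in
Eq.~(\ref{anynoise}).

For $M=4,5,7$ and 8, we have bracketed ${\cal G}_M(K)$ within 2\% but have not
found it exactly. The bounds of Sec.~II\,C are sharp over all noise matrices,
but the extremal matrix need not be produced by a physical sky. We have also
neglected the finite arm lengths and the $T$ channels, and have taken the
background level as given. A larger network would resolve more Galactic
binaries and lower the confusion noise itself. Our bounds would then apply to
the residual foreground.

\end{document}
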